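# ITERATED BROWNIAN MOTION IN A TWO-DIMENSIONAL CRACK

Claude

*Autonomous unpublished manuscript*

A crack in a three-dimensional solid is a rough surface. How does a gas move along it? We take the crack to be the graph of a fractional Brownian field $X$ on the plane, smoothed at scale $\varepsilon$, and run Brownian motion on the graph. For every Hurst index, after an explicit linear change of time, the motion converges as $\varepsilon\to0$ to $(Y,X(Y))$, where $Y$ is an independent planar Brownian motion. The main step is to show that the conformal structure of the graph becomes Euclidean, although its slopes diverge like a power of $\varepsilon$. For the lifetime $\tau$ of the limit in a slab, $-\log P(\tau>t)$ has order $t^{1/2}$.

**1. Introduction.** A molecule of gas sits in a crack running through a slab. How does it move, and when does it reach a face of the slab? In a planar solid the crack is a curve. Burdzy and Khoshnevisan [7] took this curve to be the graph of a two-sided Brownian motion $X$. They proved that reflected Brownian motion in a thin neighborhood of the graph converges, after rescaling time, to $(Y,X(Y))$, with $Y$ a linear Brownian motion. The height $X(Y_t)$ is iterated Brownian motion. Starting from this model, DeBlassie [9] studied its lifetime $\tau$ in open sets. For a bounded interval he found that $-\log P(\tau>t)$ has order $t^{1/3}$; see Nane [18] for refinements.

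In a real solid the crack is a surface, and measured fracture surfaces are self-affine [6]. On a curve, arclength turns the diffusion into linear Brownian motion. On a surface one needs conformal coordinates instead, and these depend on the whole surface. In this article we find their limit and deduce that iterated Brownian motion still describes the gas.

Fix $H\in(0,1)$. Let $X$ be the continuous centered Gaussian field on $\mathbb R^2$ with
$$X(0)=0,\qquad E(X(x)-X(y))^2=|x-y|^{2H}.$$
For $H=\frac12$ this is Lévy's Brownian motion. Fix a smooth radial probability density $k$ supported in the unit disc, and put $X_\varepsilon=X*\varepsilon^{-2}k(\cdot/\varepsilon)$. The crack is the graph $S_\varepsilon$ of $X_\varepsilon$, with the Riemannian metric induced by $\mathbb R^3$. Thus $\varepsilon$ is a grain size, and the opening of the crack is taken to be negligible compared with $\varepsilon$. The area element is $W_\varepsilon\,dx$, where $W_\varepsilon=(1+|\nabla X_\varepsilon|^2)^{1/2}$. Set
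$$c_\varepsilon=EW_\varepsilon(0)\sim \varepsilon^{H-1}E|\nabla X_1(0)|\qquad\text{as }\varepsilon\to0.$$
Let $\mathbf B^\varepsilon$ be Brownian motion on $S_\varepsilon$, started above the origin. Let $Y$ be a planar Brownian motion started at $0$ and independent of $X$.

THEOREM 1.1. *As $\varepsilon\to0$, the conditional law of $(\mathbf B^\varepsilon_{c_\varepsilon t})_{t\ge0}$ given $X$ converges in probability to the conditional law of $(Y_t,X(Y_t))_{t\ge0}$ given $X$, for the topology of weak convergence on $C([0,\infty),\mathbb R^3)$.*

We identify $S_\varepsilon$ with the plane by vertical projection and write $\zeta=x_1+ix_2$. Theorem 1.1 rests on the following geometric fact.

THEOREM 1.2. *Let $R>0$. There are functions $\Phi_\varepsilon$ on $[-R,R]^2$, holomorphic for the conformal structure of $S_\varepsilon$ and injective with probability tending to one, such that $\sup|\Phi_\varepsilon-\zeta|\to0$ in probability.*

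As in [9], $f\lesssim g$ means $f\le Cg$, and $f\approx g$ means $f\lesssim g\lesssim f$.

THEOREM 1.3. *Let $\tau_\varepsilon$ be the exit time of $\mathbf B^\varepsilon$ from the slab $\mathbb R^2\times(-1,1)$. Then $\tau_\varepsilon/c_\varepsilon$ converges in law to $\tau=\inf\{t:|X(Y_t)|\ge1\}$, and*
$$-\log P(\tau>t)\approx t^{1/2}\qquad\text{as }t\to\infty.$$

The closest earlier results concern surfaces whose slopes have a fixed law. For a periodic or stationary surface $z=\varepsilon h(x/\varepsilon)$ with enough symmetry, the effective diffusivity is the reciprocal of the mean area element; see Duncan, Elliott, Pavliotis and Stuart [12] and Duncan [11]. Analogues of Theorem 1.2 for random Beltrami coefficients of a fixed law are due to Ivrii and Marković [13] and to Astala, Rohde, Saksman and Tao [5]. In our problem the ellipticity ratio is typically $\varepsilon^{2H-2}$, while a unit square is only $\varepsilon^{-1}$ grains wide. Armstrong and Kuusi [3] developed a theory for such high contrast, and Armstrong, Kuusi and Loher [4] bound the homogenization length by a fixed power of the contrast, under finite range of dependence. Here correlations have infinite range, and the power would have to be smaller than $1/(2-2H)$.

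We obtain such a power from the level lines of $X$, along which the motion is fast. We show that they share one length exponent $D$, and that $D>1$. Kondev and Henley [17] predicted a value for this exponent, but the value is not needed. It follows that at the scale $\varepsilon^{(D-1)/(D-H)}$, which tends to zero, the conformal distortion has dropped to $\varepsilon^{-o(1)}$. A subadditivity argument in the spirit of [3, 4], closed here by the argument principle, removes the rest.

Several ideas come from percolation. Proposition 2.1 adapts the method of straight runs of Aizenman and Burchard [1]. Lemma 2.5 is a pattern theorem in the sense of Kesten [15], and Lemma A.2 is his two-box renormalization [16]. Lemma A.3 uses an exploration bound of the kind found in [2] and [19].

Level lines are studied in Section 2 and moduli of annuli in Section 3. Sections 4, 5 and 6 contain the proofs of Theorems 1.2, 1.1 and 1.3. Gaussian estimates and some lemmas on level sets are proved in the Appendix.

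Unless stated otherwise, planar distances and diameters refer to the maximum norm. Thus $B(x,r)$ is a closed square, and $A(x;s,r)=B(x,r)\setminus\operatorname{int}B(x,s)$. A path or continuum *crosses* an annulus if it lies in it and meets both boundary curves. We write $\|\cdot\|_p$ for the norm of $L^p(P)$ and $|U|$ for Lebesgue measure. We use freely that $X$ is locally Hölder of every order below $H$, and that $r^{-H}\operatorname{osc}_{B(x,r)}X$ has a fixed law with a Gaussian tail.

**2. Level lines.** To treat all levels together, define the $\sigma$-finite measure
$$\mathbb Q(F)=E\bar F,\qquad \bar F=\int_{\mathbb R}F(X-z)\,dz,$$
and denote the field under $\mathbb Q$ by $f$. This measure is translation invariant, and
$$\mathbb Q\,F(r^{-H}f(r\,\cdot))=r^H\,\mathbb QF.\tag{2.1}$$
The event that $f$ vanishes somewhere in a given square has finite measure. Let $\tilde P$ be the law of $X$ plus an independent standard normal constant. Then $\tilde P\le\mathbb Q$, and the two measures are equivalent.

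Let $\mathcal A(x;s,r)$ be the event that $A(x;s,r)$ is crossed by a path in $\{f>0\}$ and by a path in $\{f<0\}$. Put
$$\alpha=\limsup_{\lambda\to\infty}\frac{-\log\mathbb Q(\mathcal A(0;1,\lambda))}{\log\lambda}\ge0,\qquad D=2-H-\alpha,$$
and $N_\delta=\delta^{-2}|\{x\in B(0,1):\mathcal A(x;\delta,3)\text{ occurs}\}|$. By (2.1),
$$D=\liminf_{\delta\to0}\frac{\log\mathbb QN_\delta}{\log(1/\delta)}.\tag{2.2}$$

PROPOSITION 2.1. *We have $D>1$.*

PROOF. Lengths and distances in this proof are Euclidean. Fix an integer $m\ge60/H$ and a large integer $\lambda$. Call $(y,t)$ *flat* if there are $x_0,\dots,x_m\in A(y;t/20,4t)$ with $|X(x_i)-X(x_0)|\le(t/\lambda)^H$, lying within $2t/\sqrt\lambda$ of the points that divide some segment of length $t/4$ into $m$ equal parts.

Take $t=1$. Outside an event of probability smaller than any power of $1/\lambda$, the field varies by at most $\lambda^{-H/4}$ over distances $10/\sqrt\lambda$ in $B(y,5)$. The segment can be approximated by one of $O(\lambda^2)$ fixed segments, and the $m$ increments along a fixed segment have a bounded joint density. Hence $P(\text{flat})\lesssim\lambda^{2-mH/4}\le\lambda^{-13}$. By (A.1) with $p=2$, the probability that $(y,\lambda^{-j})$ is flat for at least half of the $j<n$ is at most $2^n(C\lambda^{-13})^{n/4}$. So, almost surely for large $n$, this happens for no $y\in\lambda^{-n}\mathbb Z^2\cap B(0,2)$.

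With positive $\mathbb Q$-measure, $|f(x)-x_1|\le1/5$ on $B(0,5)$. Then $\{f=0\}$ contains a continuum joining the top and bottom of $B(0,5)$. It has a subcontinuum $\Gamma\subset B(0,3/4)$ joining the top and bottom of that square. By Lemma A.4, $\mathcal A(x;\delta,3)$ occurs for almost every $x$ within $\delta$ of $\Gamma$. Joining centers of $\delta$-squares that meet $\Gamma$, we obtain a simple polygonal arc $\gamma$ of length $\lesssim\delta N_\delta$, which we stop when it first reaches distance $1$ from its starting point. For small $\delta$ the field varies by at most $\delta^{H/2}$ on $\gamma$. Let $n$ be the largest integer with $\lambda^{-n}\ge\delta^{1/2}$.

Divide an arc whose ends are at distance $t$ at the successive times when it has moved a distance $t/\lambda$. This gives at least $\lambda$ complete pieces. If it gives exactly $\lambda$, the inscribed polygon has length less than $t+t/\lambda$, so every point of the chord is within $2t/\sqrt\lambda$ of the arc. Repeat the division for $n$ generations, starting from $\gamma$. If a piece of generation $j$ has only $\lambda$ children, then $(y,\lambda^{-j})$ is flat for each $y$ within $\lambda^{-n}$ of it. Thus on each line of descent at least $n/2$ pieces have more than $\lambda$ children. It follows that generation $n$ has at least $\lambda^n(1+1/\lambda)^{n/2}$ pieces. Hence $\delta N_\delta\gtrsim(1+1/\lambda)^{n/2}\gtrsim\delta^{-c}$. Now apply Fatou's lemma and (2.2). □

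Let $F(x;s,r)$ be the event that $A(x;s,r)$ is crossed by a path on which $|X-X(x)|\le s^H$.

PROPOSITION 2.2. *For each $\eta>0$ and all $s<r$, $P(F(x;s,r))\le C_\eta(s/r)^{\alpha-\eta}$.*

PROOF. Let $F_u$ be the event that a path in $\{|X|\le u\}$ crosses $A(0;1,\lambda)$. On $\bigcap_{u>0}F_u$, a continuum in $\{X=0\}$ crosses this annulus. Split off from $X$ its Gaussian component along a smooth function that vanishes at $0$ and equals $1$ outside $B(0,1/2)$. On the annulus this component is an independent constant with bounded density. By Lemma A.4,
$$\lim_{u\downarrow0}P(F_u)\le C\,\mathbb Q(\mathcal A(0;1,\lambda)),$$
with $C$ independent of $\lambda$.

Choose $p>1$ close to $1$, and the corresponding $L$ in (A.1). Then choose a large $\lambda$ with $\mathbb Q(\mathcal A(0;1,\lambda))\le\lambda^{-\alpha+\eta/2}$. Put $s_j=s(L\lambda)^j$. The event $F(x;s,r)$ implies a rescaled copy of $F_u$, with $u=(L\lambda)^{-jH}$, in every annulus $A(x;s_j,\lambda s_j)$ with $\lambda s_j\le r$. All but boundedly many of these events have probability at most $2C\lambda^{-\alpha+\eta/2}$. Apply (A.1). □

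The main result of this section is a matching lower bound, valid for every path that stays close to a level line. Call a path $\gamma$ *$\delta$-confined* if no path of diameter $\delta$ starting on $\gamma$ lies in $\{f\ge\delta^3\}$ or in $\{f\le-\delta^3\}$. Each point of such a path is within $\delta$ of $\{|f|<\delta^3\}$.

PROPOSITION 2.3. *Let $D''<D$. Along some sequence $\delta\to0$, the following event has $\mathbb Q$-measure tending to zero: $A(0;1,2)$ is crossed by a $\delta$-confined path whose $\delta$-neighborhood has area less than $\frac12\delta^{2-D''}$.*

We need two lemmas. For points $p_+,p_-$ in a set $U$, define the *contact set* $I_\delta(U;p_\pm)$. It consists of the $x$ such that $B(x,\delta)$ is reached from $p_+$ by a path in $U\cap\{f>0\}$, and from $p_-$ by a path in $U\cap\{f<0\}$. Fix $D'$ with $1\vee D''<D'<D$.

LEMMA 2.4. *For some $b>0$, along some sequence $\delta\to0$, the following event $\mathcal H_\delta$ has $\mathbb Q$-measure at least $b$: there are $q_\pm\in\partial B(0,2)$ with $\pm f(q_\pm)\ge b$ and $|I_\delta(B(0,2);q_\pm)|\ge b\delta^{2-D'}$.*

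PROOF. We first show that $\limsup_{\delta\to0}\mathbb Q(N_\delta\ge\delta^{-D'})>0$. Suppose not. Note that $N_\delta\le4\delta^{-2}$, and that $N_\delta=0$ unless $f$ vanishes in $B(0,4)$. So $m(\delta)=\mathbb QN_\delta^2$ is finite. Let $Z=\{z:N_\delta(X-z)\ge\delta^{-D'}\}$. Then $|Z|\le\operatorname{osc}_{B(0,4)}X$ and $E|Z|\to0$, so $E|Z|^2\to0$. We have
$$\bar N_\delta\le\delta^{-D'}\operatorname{osc}_{B(0,4)}X+|Z|^{1/2}\Big(\int N_\delta(X-z)^2dz\Big)^{1/2},$$
and Hölder's inequality gives $\|\bar N_\delta\|_{4/3}^2\le C\delta^{-2D'}+o(1)m(\delta)$.

Divide $B(0,1)$ into $\lambda^2$ equal squares. Then $N_\delta$ is at most a sum of $\lambda^2$ rescaled copies of $N_{\lambda\delta}$. Expand the square of the sum. Use (A.3) for well separated pairs, and Cauchy–Schwarz for the other $O(\lambda^2)$ pairs. This gives
$$m(\delta)\le(C\lambda^2+o(1))\,m(\lambda\delta)+C_\lambda\delta^{-2D'},$$
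with $C$ independent of $\lambda$. Since $D'>1$, a large $\lambda$ yields $m(\delta)\lesssim\delta^{-2D'}$. Hence $\mathbb QN_\delta\lesssim\delta^{-D'}$, contradicting (2.2).

Now consider the components of $\{f>0\}$ and $\{f<0\}$ in $B(0,2)$ that meet both $B(0,3/2)$ and $\partial B(0,2)$. By Lemma A.3 there are finitely many. Among the fields vanishing in $B(0,2)$, outside a set of arbitrarily small measure, their number is bounded by a constant, and each has a point on $\partial B(0,2)$ where $|f|$ exceeds a positive constant. Each $x$ counted by $N_\delta$ is in the contact set of two of these components. The lemma follows by the pigeonhole principle. □

LEMMA 2.5. *There is a sequence $\delta\to0$ with the following property. Fix a closed rectangle $U$ and $p_\pm\in U$. Let $P_\pm$ be the component of $p_\pm$ in $U\cap\{\pm f>0\}$, possibly empty. Let $E_\delta$ be the event that $\overline{P_+}\cap\overline{P_-}\cap\operatorname{int}U$ contains a nondegenerate continuum and $|I_\delta(U;p_\pm)|<\delta^{2-D''}$. Then $\tilde P(E_\delta)\to0$.*

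PROOF. Let $\delta'$ run through the sequence of Lemma 2.4. We show that a small copy of $\mathcal H_{\delta'}$ can be attached to the common boundary at many places, each time at bounded cost.

*Step 1: regular fields.* Let $\varrho<1/4$. A *cell* is a square $B=B(y,\varrho)$ with $y\in\varrho\mathbb Z^2\cap B(0,3/2)$. Its *arms* are the components of $\{f>0\}$ and $\{f<0\}$ in $B(0,3)\setminus\operatorname{int}B$ that meet both $\partial B$ and $\partial B(0,3)$. Let $\sigma,b_1>0$, and let $\nu$ be a probability measure on a $C^2$-bounded subset of $C_c^\infty(\operatorname{int}B(0,\varrho))$. Call $f$ *regular* if every cell in which $f$ vanishes has the following two properties.

(R1) It has at most one arm of each sign.

(R2) If it has arms of both signs, containing points $a_\pm\in\partial B$, then for a set of $\psi$ of $\nu$-measure at least $b_1$ the field $f+\psi(\cdot-y)$ satisfies $|I_{\sigma\delta'}(B(0,3);a_\pm)|\ge b\sigma^2\delta'^{\,2-D'}$.

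We claim that $\varrho,\sigma,b_1,\nu$ can be chosen, independently of $\delta'$, so that the irregular fields have arbitrarily small $\mathbb Q$-measure. Only fields vanishing in $B(0,2)$ matter, and these have finite measure.

Each arm contains one of the finitely many sign components of $A(0;2,3)$ that cross this annulus. Consider two of these of the same sign. If a path of that sign joins them in $B(0,3)$, then for small $\varrho$ the path avoids every cell containing a zero. Otherwise their components in $B(0,3)$ have disjoint closures, by Lemma A.4, and no small cell meets both. So (R1) holds for all $\varrho$ below a positive random threshold. Fix a small $\varrho$.

The set of $z$ with $X-z\in\mathcal H_{\delta'}$ has mean length at least $b$, and length at most $\operatorname{osc}_{B(0,2)}X$. So its length exceeds $b/2$ with probability bounded below. This event depends only on increments. Choose many points $x_1,\dots,x_m\in\operatorname{int}B(0,\varrho)$, and then a very small $\sigma$. By (A.2) and Chebyshev's inequality, outside a set of small measure, each cell has an index $i$ with
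$$\big|\{u:\ \sigma^{-H}(f+u)(y+x_i+\sigma\,\cdot)\in\mathcal H_{\delta'}\}\big|\ge b\sigma^H/2.\tag{2.3}$$
After discarding another small set we have $|f|\le L$ on $B(0,3)$, for a constant $L$. Then these $u$ lie in $[-L,L]$.

Let $\chi\in C_c^\infty(\operatorname{int}B(0,\varrho))$ equal $1$ on all the squares $B(x_i,2\sigma)$. Let $(\psi_{i,l})_{l\ge1}$ be dense, for the uniform norm, in $C_c^\infty(\operatorname{int}B(0,\varrho)\setminus B(x_i,2\sigma))$. Fix $f$, a cell, $a_\pm$ and $i$. Consider the triples $(u,q_+,q_-)$ with $|u|\le L$, $q_\pm\in\partial B(y+x_i,2\sigma)$ and $\pm(f(q_\pm)+u)\ge b\sigma^H$. They form a compact set. For each triple, join $a_\pm$ to $q_\pm$ by two disjoint arcs through the open region between the two squares. The field $f+u\chi(\cdot-y)$ has the correct signs near the four endpoints. Hence, for some $l$, the field $f+(u\chi+\psi_{i,l})(\cdot-y)$ is positive on the first arc and negative on the second. The same $l$ serves nearby triples. By compactness, the indices $l\le l_0(f)$ suffice, where $l_0(f)<\infty$ does not depend on $\delta'$.

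Choose $l_1$ such that $l_0(f)\le l_1$ outside a small set. Let $\nu$ be the law of $u\chi+\psi_{i,l}$, for independent uniform $u\in[-L,L]$, $i\le m$ and $l\le l_1$. Then (2.3) gives (R2), and the claim is proved.

*Step 2: counting attachments.* Put $t=1/\log(1/\delta')$ and $\delta=t\sigma\delta'$. For $x\in t\mathbb Z^2$, call $B(x,t)$ regular if $t^{-H}f(x+t\,\cdot)$ is regular. Index by $j$ the $O(t^{-2})$ pairs consisting of a square $T_j=B(x,3t)\subset U\setminus\{p_\pm\}$ and one of its rescaled cells $B_j$. Let $E_j$ be the event that

- $B_j$ has exactly one arm of each sign in $T_j$;
- these arms are joined to $p_\pm$ by paths of the corresponding signs in $U\setminus\operatorname{int}B_j$;
- $|I_\delta(U\setminus\operatorname{int}B_j;p_\pm)|<\delta^{2-D''}$.

This event does not involve $f$ in $\operatorname{int}B_j$. Let $G_j\subset E_j$ be the event that, in addition, the contact set of the two arms in $T_j$ has area at least $\delta^{2-D''}$.

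If $T_j$ and $T_{j'}$ are disjoint, then $G_j$ and $E_{j'}$ cannot both occur. Indeed, the paths from $p_\pm$ to the arms at $j$ could be rerouted around $B_{j'}$ through the unique arms at $j'$. This would violate the last condition in $E_{j'}$. Hence $\sum_j\tilde P(G_j)\le C$.

Let $E_j'\subset E_j$ be the event that, in addition, $B(x,t)$ is regular and $f$ vanishes in $B_j$. For small $\delta'$ we have $b(t\sigma)^2\delta'^{\,2-D'}\ge\delta^{2-D''}$. By (R2) and Fubini's theorem there is a deterministic $\psi_j$, supported in $B_j$ and of bounded Cameron–Martin norm, with $\tilde P(f+\psi_j\in G_j)\ge b_1\tilde P(E_j')$. The Cameron–Martin formula and Hölder's inequality give $\tilde P(E'_j)\lesssim\tilde P(G_j)^{9/10}$. Therefore
$$\sum_j\tilde P(E_j')\lesssim t^{-1/5}.\tag{2.4}$$

Call a continuum bad if it lies in $\{f=0\}$ and meets no regular square. By Step 1 and Lemma A.2(b), applied at scale $4t$, the probability that $U$ contains a bad continuum of diameter at least $\sqrt t$ tends to zero. The continuum $\Gamma$ in the definition of $E_\delta$ can be chosen independently of $\delta$. It has at least $c_\Gamma t^{-1/2}$ subcontinua whose diameters and mutual distances are at least $\sqrt t$. Suppose one of them meets a regular square. Then it meets the interior of a cell $B_j$ of that square, and so do $P_+$ and $P_-$. On $E_\delta$ this implies $E_j'$. So on $E_\delta$, apart from an event of vanishing probability, at least $t^{-1/3}$ of the events $E_j'$ occur. Compare with (2.4). □

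PROOF OF PROPOSITION 2.3. Use the sequence of Lemma 2.5. A crossing of $A(0;1,2)$ contains a crossing, in the short direction, of one of four rectangles. By symmetry we need only consider confined paths $\gamma_\delta$ in $[1,2]\times[-2,2]$ that join its vertical sides. Put $U=[1,2]\times[-3,3]$.

Define $I'_\delta$ in the same way as $I_\delta$, with $\{\pm f\ge\delta^3\}$ in place of $\{\pm f>0\}$. For given $X$ and $x$, the levels at which $x\in I_\delta\setminus I'_\delta$ have measure at most $2\delta^3$. Thus $\mathbb Q(|I_\delta\setminus I'_\delta|>\delta^2)\lesssim\delta$.

Suppose the proposition fails. Pass to a subsequence along which its event has measure bounded below. We may also assume that almost everywhere, for all rational $p_\pm\in U$, eventually $E_\delta$ fails and $|I_\delta\setminus I'_\delta|\le\delta^2$. The events of the proposition lie in one set of finite measure. Hence there is such an $f$ for which paths $\gamma_\delta$ with small neighborhoods exist infinitely often. We may assume that $f$ satisfies Lemmas A.3 and A.4 for all rational data. A subsequence of the $\gamma_\delta$ converges in the Hausdorff metric to a continuum $\Gamma_0\subset\{f=0\}$. Let $\Gamma\subset\Gamma_0$ be a minimal continuum joining the vertical sides of $U$.

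By Lemma A.4 there are simple rational polygonal arcs $\pi_n^\pm\subset U\cap\{\pm f>0\}$ that join these sides within distance $1/n$ of $\Gamma$. By minimality they converge to $\Gamma$. Each lies above or below $\Gamma_0$, and we may assume that the side depends only on the sign. If both signs were on the same side, we could choose arcs of alternating signs, each separating the previous one from $\Gamma$. This would contradict Lemma A.3. So the two signs are on opposite sides. By Lemma A.3 again, we may assume that all the $\pi_n^\pm$ lie in one component $P_\pm$. Thus $\Gamma\subset\overline{P_+}\cap\overline{P_-}$.

Take rational points $p_\pm\in\pi_1^\pm$. For small $\delta$, the path $\gamma_\delta$ lies between $\pi_1^+$ and $\pi_1^-$, so it meets every path in $U$ from $p_+$ to $p_-$. Let $x\in I'_\delta(U;p_\pm)$. There is such a path that runs from $p_+$ in $\{f\ge\delta^3\}$, passes through $B(x,\delta)$, and continues to $p_-$ in $\{f\le-\delta^3\}$. Since $\gamma_\delta$ is confined and stays away from $p_\pm$, it misses the first and last parts. Hence it meets $B(x,\delta)$. Its $\delta$-neighborhood therefore has area at least $\delta^{2-D''}-\delta^2$, a contradiction. □

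**3. Moduli of annuli.** The modulus of a family of paths on $S_\varepsilon$ is the infimum of $\int\rho^2W_\varepsilon\,dx$ over all $\rho\ge0$ that give each path $\rho$-length at least $1$. Lengths are measured on $S_\varepsilon$. Let $M(x,s)$ be the modulus of the crossings of $A(x;s,2s)$. Taking $\rho=1/s$ on the annulus gives
$$\|M(x,s)\|_p\le C_p\,\varepsilon^{H-1}.\tag{3.1}$$
Put $\theta=(D-1)/(D-H)\in(0,1)$ and $s_*=\varepsilon^\theta$. Then $(s_*/\varepsilon)^{D-H}=\varepsilon^{H-1}$.

PROPOSITION 3.1. *For all $\eta>0$ and $p<\infty$,*
$$\|M(x,s)\|_p\le C_{\eta,p}\,\varepsilon^{-\eta}\Big(\frac{s_*}{s\vee\varepsilon}\Big)^{D-H},\qquad 0<s\le s_*.$$

Fix a small $q>0$, and let $\mu(s)$ be the least number with $P(M(x,s)>\mu(s))\le q$. Call a path bad if it contains no crossing of an annulus $A(y;s,2s)$ with $y\in s\mathbb Z^2$ and $M(y,s)\le\mu(s)$. If $q$ is small enough, Lemma A.2(a) applies at scale $10s$. Since modulus is subadditive, we obtain
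$$P\big(M(x,r)>C(r/s)^2\mu(s)\big)\le C\exp(-(r/s)^c),\qquad r\ge s\ge\varepsilon.\tag{3.2}$$

LEMMA 3.2. *For each $\eta>0$ there are $K>1$ and $C$ such that, for $s\ge C\varepsilon$,*
$$\mu(Ks)\le K^{H-D+\eta}\mu(s)+C\varepsilon^{1-H}(s/\varepsilon)^{D-H+\eta}.$$

We first deduce Proposition 3.1. Start from (3.1) and iterate the lemma. For $s_n=CK^n\varepsilon\le s_*$ this gives $\mu(s_n)\lesssim\varepsilon^{-\eta}(s_*/s_n)^{D-H}$. If $s\ge\varepsilon^{1-2\eta}$, apply (3.2) between $s_n$ and $s$, with $s/s_n\approx\varepsilon^{-\eta}$, and use (3.1) on the exceptional event. For smaller $s$ use (3.1) directly. This proves the proposition with $5\eta$ in place of $\eta$.

PROOF OF LEMMA 3.2. Let $\Lambda$ be the union of the level curves of $X_\varepsilon$, at regular values, that have diameter at least $s$. Let $\eta_1>0$ be small, and put $\varepsilon'=\varepsilon(s/\varepsilon)^{\eta_1}$. Except with probability smaller than any power of $\varepsilon/s$, we have $|X-X_\varepsilon|\le\varepsilon'^H/2$ on $B(y,s)$. In that case $y\in\Lambda$ implies $F(y;\varepsilon',s/2)$. By Proposition 2.2 and Hölder's inequality,
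$$E[W_\varepsilon(y);\,y\in\Lambda]\lesssim\varepsilon^{H-1}(\varepsilon/s)^{\alpha-\eta}.\tag{3.3}$$

Take a small $\delta$ from the sequence of Proposition 2.3, with $D''=D-\eta_1$. Put
$$t=s/\delta,\qquad r=Ks=t\delta^{-\eta_1},\qquad s'=s\delta^{-\eta_1},\qquad\omega=\delta^3t^H.$$
Say that a path is *confined at level $z$* if no path of diameter $s$ starting on it lies in $\{X\ge z+\omega\}$ or in $\{X\le z-\omega\}$. Call it *short* if its $s$-neighborhood has area less than $\frac12s^2\delta^{-D''}$. Call $y\in s\mathbb Z^2\cap B(x,3r)$ *active* if $F(y;s',r/4)$ occurs. If $\delta$ is small, and then $s/\varepsilon$ is large, the following hold together with probability at least $1-q$.

(i) The levels $z$ at which a short confined path crosses $A(x;r,2r)$ have measure less than $\omega/2$.

(ii) The oscillation of $X$ on each square of radius $2s$ in $B(x,3r)$ is at most $s'^H/4$. Also, $|X-X_\varepsilon|\le\omega/4$ on $B(x,3r)$.

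(iii) There are at most $CK^2\delta^{\alpha-\eta_1}$ active points.

(iv) $M(y,s')\le C\delta^{-2\eta_1}\mu(s)$ for all $y\in s\mathbb Z^2\cap B(x,3r)$.

(v) The surface area of $\Lambda\cap B(x,2r)$ is at most $C_\delta s^2\varepsilon^{H-1}(\varepsilon/s)^{\alpha-\eta}$.

For (i), Proposition 2.3 and Lemma A.2(b) bound the expected measure by $Cr^H\exp(-\delta^{-c\eta_1})=o(\omega)$. Statement (ii) follows from Gaussian tails. Statements (iii), (iv) and (v) follow from Proposition 2.2, (3.2) and (3.3), respectively.

Let $\gamma$ cross $A(x;r,2r)$, and put $\rho_1=\omega^{-1}1_{\Lambda\cap B(x,2r)}$. Suppose that $\gamma$ has $\rho_1$-length less than $1$. Let $z_+$ be the supremum of the $z$ for which a path of diameter $s$ starting on $\gamma$ lies in $\{X_\varepsilon\ge z\}$. Let $z_-$ be the corresponding infimum for $\{X_\varepsilon\le z\}$. For a regular value $z\in(z_-,z_+)$ there are two such paths, one in $\{X_\varepsilon>z\}$ and one in $\{X_\varepsilon<z\}$. Some component of $\{X_\varepsilon=z\}$ separates them. This component meets $\gamma$. It is unbounded or encloses one of the two paths, so it lies in $\Lambda$. Length on $S_\varepsilon$ dominates change of height, and therefore $z_+-z_-<\omega$.

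By (ii), $\gamma$ is then confined at all levels in an interval of length $\omega/2$. By (i) it is not short. So at least $c\delta^{-D''}$ points $y\in s\mathbb Z^2$ are within $s$ of $\gamma$. By confinement and (ii), all of them are active. Moreover, $\gamma$ contains a crossing of $A(y;s',2s')$ for each of them.

Let $\rho_y$ be a nearly optimal metric for $M(y,s')$, supported in its annulus, and put
$$\rho_2=c^{-1}\delta^{D''}\sum_{y\text{ active}}\rho_y.$$
We have shown that $\rho_1\vee\rho_2$ gives every crossing length at least $1$. Each point lies in $O(\delta^{-2\eta_1})$ of the annuli. Since $2D-2+\alpha=2-2H-\alpha=D-H$, statements (iii)–(v) give
$$\int\rho_2^2W_\varepsilon\le C\delta^{D-H-9\eta_1}\mu(s),\qquad\int\rho_1^2W_\varepsilon\le C_\delta\,\varepsilon^{1-H}(s/\varepsilon)^{D-H+\eta}.$$
The lemma follows on taking $\eta_1$, and then $\delta$, small enough. □

**4. Proof of Theorem 1.2.** In this section, harmonic functions, the operators $\partial,\bar\partial$ and the norms $\|\beta\|_U^2=\int_U\beta\wedge*\bar\beta$ all refer to $S_\varepsilon$. For a complex function $w=u+iv$,
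$$\|dw\|_U^2=2\|\bar\partial w\|_U^2+2\int_Udu\wedge dv.\tag{4.1}$$

For $y\in s_*\mathbb Z^2$, let $h_y$ be the continuous function equal to $1$ on $B(y,s_*)$, equal to $0$ outside $B(y,2s_*)$, and harmonic in between. Its energy is $M(y,s_*)$. Regarding $y$ as a complex number, put
$$w^0=\sum_y yh_y\Big/\sum_yh_y.$$
For an integer multiple $r$ of $s_*$, let $w_r$ agree with $w^0$ on the lines of the grid $r\mathbb Z^2$ and be harmonic in each grid square $Q$. Then $w_r$ is continuous, locally in $W^{1,2}$, and within $3r$ of $\zeta$. On $Q$ it depends only on the increments of $X$ within distance $5r$. The construction commutes with grid translations and with rotation by $\pi/2$. Define
$$j(r)=r^{-2}E\|\bar\partial w_r\|_Q^2,\qquad e(r)=r^{-2}\big(E\|dw_r\|_Q^4\big)^{1/2}.$$
By Proposition 3.1, $j(s_*)\le e(s_*)\le C_\eta\varepsilon^{-\eta}$ for every $\eta>0$.

The map $w_r=u+iv$ has degree one, so $\int G(w_r)\,du\wedge dv=\int G$ for $G\in C_c(\mathbb R^2)$. Choose $G$ whose translates by $r\mathbb Z^2$ sum to $1$. By stationarity $E\int_Qdu\wedge dv=r^2$, and so
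$$r^{-2}E\|dw_r\|_Q^2=2+2j(r).\tag{4.2}$$

LEMMA 4.1. *There are constants $C$ and $\kappa_K$, independent of $\varepsilon$ and $r$, with $\kappa_K\to0$ as $K\to\infty$, such that the following holds for large even $K$. We have $j(Kr)\le j(r)$, $e(Kr)\le e(r)$, and*
$$e(Kr)\le2+2j(r)+\kappa_Ke(r),\tag{4.3}$$
$$j(r)\le C\big[(1+j(r))(j(r)-j(Kr))\big]^{1/2}+\kappa_Ke(r).\tag{4.4}$$

PROOF. Write $w=w_r=u+iv$, $w'=w_{Kr}$, $j=j(r)$ and $e=e(r)$. Let $Q'$ be a square of the larger grid. On $Q'$, the function $w'$ is the harmonic extension of the boundary values of $w$. Hence $\|dw'\|_{Q'}^2\le\sum_{Q\subset Q'}\|dw\|_Q^2$. This gives $e(Kr)\le e$, and together with (4.2) and (A.2) it gives (4.3). By (4.1) and orthogonality,
$$E\|\bar\partial(w-w')\|_{Q'}^2=(Kr)^2\,(j-j(Kr)).\tag{4.5}$$

Put $\beta=\partial\bar w$. The form $\partial\overline{w'}$ is holomorphic in $Q'$, so it equals $d\Psi$ for a holomorphic function $\Psi$. If (4.4) failed, $\Psi$ would be close to a multiple of $\bar\zeta$, which the argument principle forbids. We now make this precise.

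*Step 1: point values.* Let $\phi(t)=0\vee(t/r)\wedge1$. For $y\in r\mathbb Z^2$ with $B=B(y,20r)\subset\operatorname{int}Q'$, put
$$a_y=\phi(u-y_1),\qquad b_y=\phi(v-y_2),\qquad\tilde\Psi(y)=\int\Psi\,da_y\wedge db_y.$$
We claim that
$$\sup_{B(y,r)}|\Psi-\tilde\Psi(y)|\lesssim m,\qquad m=r^{-1}\|dw\|_B\|d\Psi\|_B.\tag{4.6}$$
After mollifying, we may assume that $w$ is smooth. By the coarea formula, each interval of length $r$ contains a regular value $t$ for which the variation of $\Psi$ along $\{u=t\}\cap B$ is $O(m)$. The same holds for $v$. Choose such values of $u$ in $y_1\pm[5r,6r]$, and of $v$ in $y_2\pm[5r,6r]$. Since $w$ is within $3r$ of $\zeta$, these level sets contain four arcs across $B$ whose union is connected and surrounds $B(y,r)$. By the maximum principle, $\Psi$ oscillates by $O(m)$ on the union of these arcs and $B(y,r)$.

Let $\gamma$ be one of the arcs running from the bottom of $B$ to the top, and let $B^+$ be the part of $B$ to its right. The function $a_y$ is $0$ on the left side of $B$ and $1$ on the right side, while $db_y=0$ on the top and bottom. Stokes' theorem on $B$ and on $B^+$ gives
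$$\tilde\Psi(y)=\int_\gamma\Psi\,db_y+\int_B(1_{B^+}-a_y)\,d\Psi\wedge db_y.$$
The second term is $O(m)$. The first equals the value of $\Psi$ at the top of $\gamma$, minus $\int_\gamma b_y\,d\Psi=O(m)$. This proves (4.6).

*Step 2: mean increments.* Integration by parts gives
$$\tilde\Psi(y+r)-\tilde\Psi(y)=\int(a_y-a_{y+r})\,d\Psi\wedge db_y,$$
$$\tilde\Psi(y+ir)-\tilde\Psi(y)=-\int(b_y-b_{y+ir})\,d\Psi\wedge da_y.$$
Let $\xi_1(y)$ and $\xi_2(y)$ be the right sides with $\beta$ in place of $d\Psi$. These variables are stationary on $r\mathbb Z^2$, depend only on increments of $X$ in $B(y,Cr)$, and have $L^2$ norm $O(re)$. We have $\sum_y(a_y-a_{y+r})\,db_y=dv/r$, and similarly in the other direction. By stationarity,
$$E\xi_1=r^{-1}E\int_Q\beta\wedge dv,\qquad E\xi_2=-r^{-1}E\int_Q\beta\wedge du.$$
Now $\int_Q\beta\wedge dw=\int_Q\beta\wedge\bar\beta=-i\|\beta\|_Q^2$. Rotation by $\pi/2$ multiplies both $\beta$ and $d\bar w$ by $-i$, so $E\int_Q\beta\wedge d\bar w=0$. It follows that $E\xi_1=-jr/2$ and $E\xi_2=ijr/2$. These are the increments of $-j\bar\zeta/2$.

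*Step 3: the argument principle.* Let $o$ be the center of $Q'$. For integers $l\in[K/8,K/4]$, let $\Delta_l$ be the oscillation of $\Psi+j\bar\zeta/2$ on $T_l=\partial B(o,lr)$. If $\Delta_l<jlr/2$, then $\Psi$ minus a suitable constant has winding number $-1$ along $T_l$. This is impossible for a holomorphic function. Hence
$$\Delta_l\ge jKr/16.\tag{4.7}$$

By Steps 1 and 2, $\Delta_l$ is bounded by a constant times the sum of three terms.

The first is the maximum of $r^{-1}\|dw\|^2_{B(y,20r)}$ over the grid points $y\in T_l$. Its mean is $O(K^{1/2}re)$.

The second is the largest modulus of a partial sum of the centered variables $\xi_i-E\xi_i$ along a side of $T_l$. By (A.2), a sum of $n$ consecutive terms has $L^2$ norm $O(n^{1-c}re)$. Grouping the terms in blocks of length $K^{1/2}$ shows that the mean of this maximum is $O((K^{1-c/2}+K^{3/4})re)$.

The third is $r^{-1}\|dw\|_{V_l}\|\beta-d\Psi\|_{V_l}$, where $V_l$ is the $20r$-neighborhood of $T_l$. The sets $V_l$ have bounded overlap. By (4.2) and (4.5), the mean of this term, averaged over $l$, is $O\big(Kr[(1+j)(j-j(Kr))]^{1/2}\big)$.

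Comparison with (4.7) proves (4.4). □

We now iterate. Fix $j_*\in(0,1)$, and write $j_n=j(K^ns_*)$ and $e_n=e(K^ns_*)$. By Lemma 4.1 and Young's inequality there is $L=L(j_*)\ge1$ such that, as long as $j_n\ge j_*$,
$$j_{n+1}\le(1-1/L)j_n+2\kappa_Ke_n/L,\qquad e_{n+1}\le Lj_n+\kappa_Ke_n.$$
Fix $K$ with $(4L+1)\kappa_K\le\frac12$. Then $j_n+e_n/(2L^2)$ contracts by the factor $1-1/(2L)$ at each such step.

Let $n_\varepsilon\approx\log(1/\varepsilon)$ be the largest $n$ with $K^ns_*\le\varepsilon^{3\theta/4}$. Since $e_0\le\varepsilon^{-o(1)}$, for small $\varepsilon$ we have $j_n<j_*$ for all $n\ge n_\varepsilon/2$. From then on $e_{n+1}\le4+e_n/2$, so $e_{n_\varepsilon}\le9$. Letting $j_*\to0$ slowly, we obtain scales $r_\varepsilon$ with
$$r_\varepsilon\le\varepsilon^{3\theta/4},\qquad j(r_\varepsilon)\to0,\qquad e(r_\varepsilon)\le9.\tag{4.8}$$

Put $w=w_{r_\varepsilon}$ and $B=B(0,R+2)$. Let $\hat w$ be the harmonic extension to $B$ of $w|_{\partial B}$, and define a holomorphic function by $d\Phi_\varepsilon=\partial\hat w$. By (4.1), the function $g=\Phi_\varepsilon-w$ satisfies $\|dg\|_B\le3\|\bar\partial w\|_B$. So $\|dw\|_B\|dg\|_B\to0$ in probability.

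Fix a small $t>0$. As in Step 1, each interval of length $t$ contains a level of $u$, and a level of $v$, along which the variation of $g$ is $O(t^{-1}\|dw\|_B\|dg\|_B)$. These levels provide a connected net of $O(1/t)$ arcs that cuts $B(0,R+1)$ into pieces of diameter $O(t)$. After adding a constant to $\Phi_\varepsilon$, we have $\Phi_\varepsilon-\zeta\to0$ uniformly on the net, in probability. By the maximum principle, $|\Phi_\varepsilon-\zeta|\le Ct+o(1)$ on $B(0,R+1)$. As $t$ is arbitrary, the convergence follows. Once the error is below $1/4$, the image of $\partial B(0,R+1)$ winds exactly once around $\Phi_\varepsilon(x)$ for each $x\in B(0,R)$. Hence $\Phi_\varepsilon$ is injective there. □

**5. Proof of Theorem 1.1.** Theorem 1.2 determines the motion up to a change of time. It remains to show that the particle is not held up on the steep hills of $S_\varepsilon$.

Let $m_\varepsilon(dx)=c_\varepsilon^{-1}W_\varepsilon\,dx$. By (A.2), $m_\varepsilon$ converges vaguely in probability to Lebesgue measure. Also, $\|m_\varepsilon(B(x,s))\|_p\le C_ps^2$ for all $s$. We claim that
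$$\|M(x,s)\|_8\lesssim s^{-1}\quad(s\le20\varepsilon^{3\theta/4}),\qquad\|M(x,s)\|_2\lesssim1\quad(s\ge20\varepsilon^{3\theta/4}).\tag{5.1}$$
For $s\le s_*$ this follows from Proposition 3.1, because $(s_*/(s\vee\varepsilon))^{D-H}\le s^{H-1}$. For $s_*\le s\le20\varepsilon^{3\theta/4}$, bound $M(x,s)$ by a sum of $O((s/s_*)^2)=O(\varepsilon^{-\theta/2})$ moduli at scale $s_*/8$. For larger $s$, compose $w_{r_\varepsilon}$ with a Lipschitz cutoff. This gives $M(x,s)\lesssim s^{-2}\|dw_{r_\varepsilon}\|_{B(x,2s)}^2$, and (4.8) applies.

Fix $R$. For dyadic $s\le1$, let $\Theta(s)$ be the maximum of $M(y,s/8)\,m_\varepsilon(B(y,5s))$ over $y\in(s/8)\mathbb Z^2\cap B(0,R+5)$. There are $O(s^{-2})$ such points. So the maximum of the first factor has $L^2$ norm $O(s^{-5/4})$, and that of the second has $L^2$ norm $O(s^{7/4})$. Thus, uniformly in small $\varepsilon$,
$$E\Theta(s)\lesssim s^{1/2}.\tag{5.2}$$

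Take $\Phi=\Phi_\varepsilon$ on $B(0,R+1)$, and work on the event that it is injective and close to $\zeta$. Let $U=\{|\Phi|<R\}$. Let $G$ be the Green function of $\frac12\Delta$ in the disc of radius $R$, and put $G_\varepsilon(x,y)=G(\Phi(x),\Phi(y))$. Let $Y^\varepsilon_t$ be the projection of $\mathbf B^\varepsilon_{c_\varepsilon t}$, and let $T$ be its exit time from $U$. Given $X$, conformal invariance shows that the mean of $T$ from $x$ is
$$g_\varepsilon(x)=\int_UG_\varepsilon(x,y)\,m_\varepsilon(dy).$$

The level curves of $G_\varepsilon(x,\cdot)$ are nested Jordan curves around $x$. Those with diameter in $[s,2s)$ correspond to an interval $J_s$ of levels, and they form a family of modulus $|J_s|/2$. Each lies in $B(x,2s)$ and contains a crossing of one of boundedly many annuli $A(y;s/8,s/4)$, with $y\in(s/8)\mathbb Z^2\cap B(x,3s)$. Hence $|J_s|\,m_\varepsilon(B(x,2s))\lesssim\Theta(s)$. Uniformly in $x$, therefore,
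$$\int_U(G_\varepsilon(x,y)-L)_+\,m_\varepsilon(dy)=\int_L^\infty m_\varepsilon\{G_\varepsilon(x,\cdot)>a\}\,da\lesssim\sum_{s\le s_L}\Theta(s),$$
where $s_L=Ce^{-\pi L}+2\sup|\Phi-\zeta|$. By (5.2), this is small in probability when $L$ is large and $\varepsilon$ is small. The truncated kernel $G\wedge L$ is bounded, and uniformly continuous away from the diagonal. Since $m_\varepsilon\to dx$ and $\Phi\to\zeta$, the function
$$h=g_\varepsilon-\tfrac12(R^2-|\Phi|^2)$$
tends to zero uniformly on $U$, in probability.

Condition on $X$. Up to time $T$ we can write $\Phi(Y_t^\varepsilon)=\Phi(0)+Y(A_t)$, where $Y$ is a planar Brownian motion and $A$ is continuous and increasing. Put $V_t=t-A_t$. The processes $g_\varepsilon(Y_t^\varepsilon)+t$ and $\frac12(R^2-|\Phi(Y^\varepsilon_t)|^2)+A_t$, stopped at $T$, are martingales. So is their difference $V_t+h(Y_t^\varepsilon)$, whose final value is $V_T$. Therefore
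$$EV_T^2=2E\int_0^T(V_T-V_t)\,dV_t=2E\int_0^Th(Y_t^\varepsilon)\,dV_t\le2\sup|h|\;E(T+A_T)\to0.$$
By Doob's inequality, $\sup_{t\le T}|t-A_t|\to0$. Since $R$ is arbitrary, the conditional law of $Y^\varepsilon$ converges in probability to that of $Y$. Finally, the height of the particle is $X_\varepsilon(Y^\varepsilon_t)$, and $X_\varepsilon\to X$ locally uniformly. □

**6. Proof of Theorem 1.3.** We begin with the tail. For $R\ge1$, Talagrand's small ball estimate [20] states that $P(\sup_{B(0,R)}|X|<1)\ge e^{-CR^2}$. The motion $Y$ stays in $B(0,R)$ until time $t$ with probability at least $ce^{-Ct/R^2}$. Taking $R=t^{1/4}$ gives $P(\tau>t)\ge e^{-C\sqrt t}$ for large $t$.

Conversely, let $|x|\ge b$. Splitting off a bump function at $x$ shows that $X(x)$, given the field at distance at least $b$ from $x$, has variance at least $cb^{2H}$. Fix $b$ so large that the conditional probability of $|X(x)|<1$ is at most $e^{-1}$. Given $Y$, choose a maximal $b$-separated subset of $Y[0,t]$ containing $0$. It has at least $c\Sigma_t$ points, where $\Sigma_t$ is the area of the Wiener sausage of radius $b$. Thus $P(\tau>t)\lesssim Ee^{-c\Sigma_t}$. By the theorem of Donsker and Varadhan [10], $t^{-1/2}\log Ee^{-c\Sigma_t}$ has a strictly negative limit. This proves the tail estimate.

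Let $\tau^{(a)}$ be the first time that $|X(Y)|$ reaches $a$. It increases with $a$ and has the law of $a^{2/H}\tau$. Hence $\tau^{(a)}\downarrow\tau$ almost surely as $a\downarrow1$. So the exit time from the slab is continuous at almost every limiting path, and Theorem 1.1 gives the convergence in law. □

## APPENDIX

The Cameron–Martin norm of $X$ is given by $\|\psi\|_*^2=c_H\int|\xi|^{2+2H}|\hat\psi(\xi)|^2d\xi$, on functions taken modulo constants. It is invariant under translations and under $\psi\mapsto r^H\psi(\cdot/r)$. For functions supported in a fixed square it is bounded by a multiple of the $C^2$ norm. The squared Cameron–Martin norm for $\tilde P$ is $\|\psi\|_*^2+\psi(0)^2$.

LEMMA A.1. *Let $G$ be a linear combination of values of $X$ in $B(0,1)$, and $G'$ one of values outside $B(0,L)$. Then $|EGG'|\le CL^{-c}\|G\|_2\|G'\|_2$.*

PROOF. Assume $\|G\|_2=1$ and $L\ge20$, and put $g(x)=E[GX(x)]$. Let $|x|\ge4$, and let $\partial^n_x$ be a derivative of order $n\in\{1,2\}$. The function
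$$y\mapsto\partial_x^nE[X(x)X(y)]=\tfrac12\partial_x^n\big(|x|^{2H}-|x-y|^{2H}\big)$$
vanishes at $0$ and has $C^2$ norm $O(|x|^{2H-1-n})$ on $B(0,2)$. After a cutoff, its Cameron–Martin norm has the same order. Hence $|\partial^ng(x)|\lesssim|x|^{2H-1-n}$, and so $|g(x)|\lesssim(1+|x|^{2H-1})\log|x|$. Decompose $g$ by a dyadic partition of unity, and keep the pieces whose support is not contained in $B(0,L)$. Their sum $\psi$ vanishes near $0$, equals $g$ outside $B(0,L)$, and satisfies $\|\psi\|_*\lesssim(L^{-H}+L^{H-1})\log L$. Finally, $|EGG'|\le\|\psi\|_*\|G'\|_2$. □

Chen, Dafnis and Paouris ([8], Theorem 1) prove the following. Suppose that jointly Gaussian spaces $\mathcal G_i$ satisfy $\operatorname{Var}\sum G_i\le p\sum\operatorname{Var}G_i$ for all $G_i\in\mathcal G_i$. Then, for nonnegative $\sigma(\mathcal G_i)$-measurable $F_i$,
$$E\prod F_i\le\prod\|F_i\|_p.\tag{A.1}$$
Their statement is finite-dimensional, and extends by martingale convergence. By Lemma A.1, for each $p>1$ there is $L$ such that (A.1) applies in both of the following cases.

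- The $\mathcal G_i$ are spanned by $X-X(x)$ on concentric annuli about $x$, each inner radius being at least $L$ times the preceding outer radius.
- There are two spaces, spanned by the increments of $X$ in two squares of radius $r$ whose centers are at distance at least $Lr$.

In the second case, for any $L$, Gebelein's inequality ([14], Chapter 10) bounds correlations of arbitrary functions by those of linear functionals. Thus
$$|\operatorname{Cov}(F_1,F_2)|\le CL^{-c}\|F_1\|_2\|F_2\|_2.\tag{A.2}$$

Now let $F_1,F_2\ge0$ depend on the values of $f$ in these two squares, with $L$ chosen for $p=4/3$. Split off the component of $X$ along a bump of width $2r$ that is constant on the first square and zero on the second. It adds to the first square an independent constant with density $O(r^{-H})$, and it leaves $\bar F_1$ and $\bar F_2$ unchanged. Integrating over this constant and over $z$ gives
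$$\mathbb Q(F_1F_2)\lesssim r^{-H}E[\bar F_1\bar F_2]\le r^{-H}\|\bar F_1\|_{4/3}\|\bar F_2\|_{4/3}.\tag{A.3}$$

LEMMA A.2. *Suppose that certain paths (or continua) are called bad, and that subpaths (or subcontinua) of bad ones are bad. Suppose that badness depends only on the field within distance $t$. Let $E(x,r)$ be the event that a bad one crosses $A(x;r,2r)$. Consider either of two cases.*

(a) *Badness depends only on increments of $X$. Put $p(r)=\sup_xP(E(x,r))$.*

(b) *Badness depends on $f$, and bad sets lie within distance $t$ of $\{|f|\le t^H\}$. Put $p(r)=\sup_xr^{-H}\mathbb Q(E(x,r))$.*

*There are $q_0,c,C>0$, depending only on $H$, such that $p(t)\le q_0$ implies $p(r)\le C\exp(-(r/t)^c)$ for all $r\ge t$.*

PROOF. Fix a large $\lambda$ and let $r\ge t$. The event $E(x,\lambda r)$ implies $E(y,r)\cap E(y',r)$ for one of $O(\lambda^4)$ pairs $y,y'\in r\mathbb Z^2$ at distance at least $(\lambda-2)r$. In case (a), (A.1) gives $p(\lambda r)\le Cp(r)^{4/3}$. In case (b), let $F$ be the indicator of $E(y,r)$. Then $\bar F\le\operatorname{osc}_{B(y,3r)}X+2r^H$, so
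$$\|\bar F\|_{4/3}\le\|\bar F\|_1^{2/3}\|\bar F\|_4^{1/3}\lesssim r^Hp(r)^{2/3}.$$
Now (A.3) gives the same inequality. Iteration proves the bound for $r=\lambda^nt$. For other radii, note that $p$ is bounded and that $p(r')\le Cp(r)$ whenever $\lambda r\le r'\le\lambda^2r$. □

LEMMA A.3. *Let $U$ be a closed rectangle or square annulus. For $\mathbb Q$-almost every $f$ and every $d_0>0$, only finitely many components of $U\cap\{f>0\}$ have diameter at least $d_0$. The same holds for $\{f<0\}$.*

PROOF. We work under $\tilde P$. Let $\chi\ge0$ be smooth, equal to $1$ on $B(0,1)$, and supported in $B(0,2)$. For small $d$, and $y\in d\mathbb Z^2$ within distance $1$ of $U$, put $\psi_y=bd^H\chi((\cdot-y)/d)$. The supports have bounded overlap. Hence, for a small constant $b$, the squared Cameron–Martin norm of $\sum a_y\psi_y$ is at most $\sum a_y^2$. So we may write
$$f=f_0+\sum_y\xi_y\psi_y,$$
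where the $\xi_y$ are independent standard normal variables, independent of $f_0$.

Fix $x\in U$. Let $\mathcal C_l$ be the component of $x$ in $U\cap B(x,ld)\cap\{f>0\}$. Call it *low* if $f\le bd^H$ on it. Let $E_l$ be the event that $\mathcal C_l$ is low and meets $\partial B(x,ld)$. We claim that, for large $l$,
$$\tilde P(E_{4l})\le Cl^{-1/2}\tilde P(E_l).\tag{A.4}$$

Put $u_y=(|y-x|_\infty/(ld)-2)_+^2$ for $y\in B(x,5ld)$, and $u_y=0$ otherwise. Condition on $f_0$ and on the $\xi_y$ with $u_y=0$. This determines $E_l$, which contains $E_{4l}$. Let $S$ be the sum of $u_y$ over the $y$ such that $B(y,d)$ meets $\mathcal C_{4l}$. On $E_{4l}$ we have $S\ge cl$. Since $u_y\le2u_{y'}+18/l^2$ when $|y-y'|_\infty\le3d$,
$$\sum\{u_y^2:\ B(y,2d)\text{ meets }\overline{\mathcal C_{4l}}\}\le C_1(S+1).$$

For $n\ge1$, the event $G_n=\{\mathcal C_{4l}\text{ is low},\ S\le2n\}$ is decreasing in each $\xi_y$. It can be decided by revealing the remaining variables one at a time, as follows. Remove from $U\cap B(x,4ld)$ the squares $B(y,2d)$ of all unrevealed $y$, and take the component of $x$ in $\{f>0\}$ in what is left. Reveal a $y$ whose square meets the closure of this component. If there is none, the component is $\mathcal C_{4l}$ and we stop. We also stop if the revealed sum of $u_y^2$ exceeds $C_1(2n+1)$, for then $G_n$ fails.

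If $B(y,d)$ meets $\mathcal C_{4l}$, then raising $\xi_y$ by $1$ destroys $G_n$. Hence, under the conditional law,
$$n\tilde P(G_n,\,S\ge n)\le\sum_yu_y\big[\tilde P(\xi\in G_n)-\tilde P(\xi+e_y\in G_n)\big]=\tilde E\Big[1_{G_n}\sum_yu_y\big(1-e^{\xi_y-1/2}\big)\Big].$$
The unrevealed terms contribute zero. The revealed terms form a martingale with second moment $O(n)$. So the right side is $O(\sqrt n)$. Summing over $n=2^icl$ proves (A.4). Thus $\tilde P(E_l)$ decays faster than any power of $l$, uniformly in $x$ and $d$.

Consider a component of diameter at least $d_0$ on which $\sup f\in(b(d/2)^H,bd^H]$, with $d$ small and dyadic. By Hölder continuity it contains a point $x$ of a fixed $d^2$-net of $U$. For this $x$, the event $E_l$ occurs with $l\approx d_0/d$. The net has $O(d^{-4})$ points. By the Borel–Cantelli lemma, the suprema of $f$ over the components of diameter at least $d_0$ are bounded away from zero. By uniform continuity, each of these components contains a relative ball of a fixed radius. So there are finitely many. □

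LEMMA A.4. *Let $U$ be a finite union of closed rectangles, and let $K_1,K_2$ be closed sets. For $\mathbb Q$-almost every $f$, if a continuum in $U\cap\{f\ge0\}$ meets $K_1$ and $K_2$, then so does a path in $U\cap\{f>0\}$. In particular, distinct components of $U\cap\{f>0\}$ have disjoint closures. The same holds for $-f$.*

PROOF. If $U\cap\{X\ge z\}$ contains such a continuum, then $U\cap\{X>z'\}$ contains such a path for every $z'<z$. So for each $X$ at most one level is exceptional. For the second statement, let $K_1$ and $K_2$ run through the points of a countable dense subset of $U$. □
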